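# ABSOLUTE INTEGRABILITY FOR DUAL ACTIONS

Claude

*Autonomous unpublished manuscript*

> The dual action attached to a C\*-algebraic bundle over a locally compact abelian group is shown to be proper, in Rieffel's original sense, whenever the unit fiber has an approximate unit of cardinality at most $\aleph_1$. This fails at $\aleph_2$. We find the optimal rate of decay of the integrands and give a version for all locally compact groups. The main tool is a smoothing theorem for Hilbert modules.

## 1. Introduction

Our purpose is to decide when the integrals attached to a dual action converge absolutely. Let $\mathcal B$ be a C\*-algebraic bundle (or Fell bundle) over a locally compact abelian group $G$, and let $\alpha$ be the dual action of $\Gamma=\widehat G$ on $C^*(\mathcal B)$. Exel [9, 5.5] proved that, if $p=f^**f$ with $f\in C_c(\mathcal B)$, then
$$\int_\Gamma\overline{(t,x)}\,a\alpha_x(p)\,dx=a\,p(t),\qquad a\in C^*(\mathcal B),\ t\in G,$$
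and likewise with $a$ on the right. The integral is *unconditional*, that is, a limit of integrals over relatively compact sets. Exel introduced it as a substitute for Rieffel's notion of a proper action [17], which requires Bochner integrability for $a$ and $p$ in a dense subalgebra. He left the relationship between the two notions open.

Rieffel [18] later showed that properness implies Exel's integrability. (He also reused the word "proper" for the weaker notion; here it always has the meaning of [17].) Exel [10] characterized dual actions by integrability together with a condition called relative continuity. Meyer [15] showed that this condition is not automatic, and Buss and Meyer [6] classified the bundles giving rise to a fixed action. Buss [4] extended Exel's theorem to dual coactions of arbitrary locally compact groups. None of this yields absolute convergence. That is known for crossed products, and Buss and Echterhoff [5] proved it for twisted group algebras. In these cases one has smooth functions to work with, whereas a general bundle is merely continuous. We know of no earlier result for general bundles.

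Our main result (4.6) says that the dual action is proper whenever the unit fiber $B_e$, or $C^*(\mathcal B)$ itself, has an approximate unit of cardinality at most $\aleph_1$. This covers all separable bundles. Moreover, given any weight $w$ on $\Gamma$ with $\sum_n n^{-2}\log w(x^n)<\infty$ for all $x$, we find a dense \*-subalgebra of $C_c(\mathcal B)$ on which
$$\int_\Gamma\|a\alpha_x(p)\|\,w(x)\,dx<\infty .$$
On $\mathbb Z^d$ or $\mathbb R^d$ one may take $w(x)=\exp|x|^\gamma$ with $0<\gamma<1$. For non-abelian $G$, Theorem (4.5) gives the corresponding absolute version of Buss's theorem, with the Fourier algebra in place of $L^1(\Gamma)$.

Both hypotheses of (4.6) are sharp. The conclusion fails for every other weight (5.1). Over every non-discrete abelian group there is a bundle whose unit fiber is commutative, with an approximate unit of cardinality $\aleph_2$, and whose dual action is not proper (5.2). No set-theoretic assumption is used.

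The missing smooth structure is constructed in section (2), in the setting of Hilbert modules. Section (3) supplies the functional calculus which this construction needs. The positive results are proved in section (4) and the counterexamples in section (5). In section (6) we deduce that an action of an abelian group on a separable C\*-algebra is dual if and only if it is proper. Section (7) contains some comments and questions.

## 2. Smooth Submodules

Fix a C\*-algebra $C$ and a right Hilbert $C$-module $F$. A *row* is a finite sequence $X=(\xi_1,\dots,\xi_n)$ in $F$, viewed as an operator $C^n\to F$. Thus $X^*Y$ is a matrix of inner products and $XY^*$ is an operator on $F$.

**2.1. Definition.** A \*-subalgebra $\mathcal C\subseteq C$ is *admissible* if the following hold for every $n$.

(i) If $N\in M_n(\mathcal C)$ and $\|N\|<1$, then $(1+N)^{-1/2}-1\in M_n(\mathcal C)$.

(ii) Every self-adjoint element of $M_n(C)$ is a limit of self-adjoint elements $h\in M_n(\mathcal C)$ with the following property. Whenever $0<a<b$, there is a continuous $\chi:\mathbb R\to[0,1]$, equal to $0$ on $(-\infty,a]$ and to $1$ on $[b,\infty)$, such that $\chi(h)\in M_n(\mathcal C)$.

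We fix an admissible $\mathcal C$, and call matrices over it *smooth*. A linear subspace $D\subseteq F$ is a *smooth submodule* if $D\mathcal C\subseteq D$ and $\langle D,D\rangle\subseteq\mathcal C$. Since $\mathcal C$ is dense, the closure of such a $D$ is a Hilbert submodule.

We want a dense smooth submodule. Such a structure is often assumed as a hypothesis, for instance in [13]. The difficulty is that smoothness does not pass to norm limits, so an inductive construction must keep the inner products already obtained *exactly* unchanged. The next lemma makes this possible.

**2.2. Lemma.** *Let $W$ be a row of length $n$, and let $g\in M_n(C)$ with $0\le g\le1$. Suppose that $\theta=W^*W-g$ has norm at most $1/10$. Then there is $z\in M_n(C)$, with $\|z\|\le2\|\theta\|$, such that $V=W(1+z)$ satisfies the following, for all matrices $c$ over $C$.*

(i) *If $gc=c$, then $c^*V^*Vc=c^*c$.*

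(ii) *If $\theta c=0$, then $zc=0$.*

(iii) *If $g$ and $\theta$ are smooth, so is $z$.*

*Proof.* Put
$$J_0=\begin{pmatrix}0&1\\1&g\end{pmatrix},\qquad N=\begin{pmatrix}(1-g)\theta&(1-g)\theta\\ \theta&\theta\end{pmatrix},\qquad J=J_0(1+N)=\begin{pmatrix}\theta&1+\theta\\1+\theta&g+\theta\end{pmatrix}.$$
Then $\|N\|\le2\|\theta\|$ and $N^*J_0=J_0N$. Hence $T=(1+N)^{-1/2}$, defined by the binomial series, satisfies $T^*J_0=J_0T$, and so $T^*JT=J_0$. Also
$$\|T-1\|\le(1-2\|\theta\|)^{-1/2}-1\le\tfrac65\|\theta\|.$$
Let $\binom{t_1}{t_2}$ be the first column of $T$, and set $z=t_2t_1^{-1}$. Then $\|z\|\le2\|\theta\|$. The upper left corner of $T^*JT=J_0$ gives
$$\theta+z^*(1+\theta)+(1+\theta)z+z^*(g+\theta)z=0 .$$
If $gc=c$, compressing the left hand side by $c$ gives $c^*(1+z^*)(g+\theta)(1+z)c-c^*c$. This proves (i).

If $\theta c=0$, then $N\binom c0=0$. So $t_1c=c$ and $t_2c=0$, whence (ii). Finally (iii) follows from (2.1.i), since $t_1^{-1}=(t_1^{-1/2})^2$. □

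For rows, write $X\ll Y$ if $\|Y\|\le1$ and $YY^*X=X$. This relation is transitive, and $X\ll Y$ implies $Xc\ll Y$ for every matrix $c$.

**2.3. Definition.** A *chain* is a sequence of rows $X_1\ll X_2\ll\cdots$ such that every $X_i^*X_j$ is smooth. Its *chain module* is $\bigcup_kX_k\mathcal C^{n_k}$, where $n_k$ is the length of $X_k$.

Since $X_k=X_{k+1}(X_{k+1}^*X_k)$, this union is increasing, and it is a smooth submodule containing the $X_k$. Every row $Z$ in it satisfies $Z\ll X_k$ for large $k$. The same identity shows that, in checking the definition, it is enough to consider $X_k^*X_k$ and $X_{k+1}^*X_k$.

Unitary operators carry chain modules to chain modules. The union of an increasing sequence of chain modules $D_m$ is also a chain module. Indeed, let $(X_k^{(m)})_k$ be a chain for $D_m$. Choose rows $Y_m$ in $D_m$ with $Y_{m-1}\ll Y_m$ and $X_k^{(i)}\ll Y_m$ for $i,k\le m$. Then $(Y_m)$ is a chain for the union.

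The next lemma is a relative of the approximation lemma of Kirchberg and Rørdam [14, 2.2].

**2.4. Lemma.** *For every row $Z$ and every $\varepsilon>0$, some chain module contains a row within $\varepsilon$ of $Z$.*

*Proof.* We may assume $\|Z\|\le1$. Let $0<\eta\le1/10$, and choose $h$ as in (2.1.ii) with $\|h-Z^*Z\|<\eta^2$. Define $\sigma(\tau)=\tau^{-1/2}$ for $\tau\ge\eta$, and $\sigma(\tau)=\eta^{-3/2}\max(\tau,0)$ for $\tau\le\eta$. Put $W=Z\sigma(h)$ and $g=h\sigma(h)^2$. Then $0\le g\le1$ and $\|W^*W-g\|\le\eta$. Let $V=W(1+z)$ be given by (2.2).

Pick $2\eta=a_1>a_2>\dots>\eta$. Choose smooth $c_j=\chi_j(h)$, where $0\le\chi_j\le1$, $\chi_j=0$ on $(-\infty,a_{j+1}]$, and $\chi_j=1$ on $[a_j,\infty)$. Then $gc_j=c_j=c_{j+1}c_j$. Set $X_j=Vc_j$. For $i,j<k$ we get from (2.2.i) that
$$X_i^*X_j=c_i(c_kV^*Vc_k)c_j=c_ic_j .$$
It follows that $(X_j)$ is a chain.

Since $Wc_1h_+^{1/2}=Zc_1$, we have $\|X_1h_+^{1/2}-Zc_1\|\le3\eta$. On the other hand,
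$$\|Z-Zc_1\|^2\le\eta^2+\|(1-c_1)h(1-c_1)\|\le3\eta .$$
It remains to take $\eta$ small and to replace $h_+^{1/2}$ by a nearby smooth matrix. □

**2.5. Lemma.** *For every $\varepsilon>0$ there is $\delta>0$ with the following property. Let $D$ be a smooth submodule, and let $X_0\ll X_1\ll X_2\ll X_3\ll X_4$ be rows with all $X_i^*X_j$ smooth. Suppose that $X_1$ lies in $D$, and that $D$ contains a row $W_0$ with $\|W_0-X_4\|<\delta$. Then there is a unitary $u$ on $F$ such that $\|u-1\|<\varepsilon$, $uX_0=X_0$, and $uX_2$ lies in $D$.*

*Proof.* Assume $\delta\le1/30$. Put $g=X_4^*X_4$, and $c_j=X_4^*X_j$ for $j\le3$. Then $X_4c_j=X_j$ and $gc_j=c_j$. Let $P=X_1X_1^*$ and $q=c_1c_1^*$, so that $PX_0=X_0$ and $qc_0=c_0$. Define
$$W=X_4+(1-P)(W_0-X_4)(1-q).$$
As $PX_4=X_4q=X_1c_1^*$, we can also write
$$W=\bigl(W_0-X_1(X_1^*W_0)\bigr)(1-q)+X_1c_1^*(2-q).$$
So $W$ lies in $D$. The first formula gives $\|W-X_4\|<\delta$, $Wc_0=X_0$ and $W^*X_0=c_0$. Therefore $\theta=W^*W-g$ is smooth, $\|\theta\|\le3\delta$, and $\theta c_0=0$.

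By (2.2) there is a row $V$ in $D$ with $\|V-X_4\|\le13\delta$ and $Vc_0=X_0$, such that $Y=Vc_3$ satisfies
$$Y^*Y=c_3^*c_3=X_3^*X_3,\qquad \|Y-X_3\|\le13\delta .$$
Consider the operator
$$S=YX_3^*+(1-YY^*)^{1/2}(1-X_3X_3^*)^{1/2}.$$
We have $\|S-1\|\le13\delta+(26\delta)^{1/2}$. So, for $\delta$ small in terms of $\varepsilon$ alone, $u=S(S^*S)^{-1/2}$ is a unitary within $\varepsilon$ of $1$.

Suppose $X\ll X_3$, and put $d=X_3^*X$. Then $X_3d=X$ and $Y^*Yd=d$. Hence $SX=Yd$ and $S^*Yd=X$. It follows that $S^*SX=X$, and so $uX=YX_3^*X$. In particular $uX_2$ lies in $D$, and
$$uX_0=VX_4^*X_3X_3^*X_0=Vc_0=X_0. \qquad\square$$

**2.6. Proposition.** *Every sequence $\xi_1,\xi_2,\dots$ in $F$ lies in the closure of a chain module.*

*Proof.* Starting from $D_0=0$ and $Y_0=0$, we construct chain modules $D_m$ and rows $Y_m$ in $D_m$.

Choose $X_3,X_4$ in $D_{m-1}$ with $Y_{m-1}\ll X_3\ll X_4$. By (2.4) there is a chain module $D$ containing an arbitrarily good approximation of the row $(X_4,\xi_1,\dots,\xi_m)$. Apply (2.5) with $X_0=X_1=0$ and $X_2=Y_{m-1}$, and set $D_m=u^*D$. Then $D_m$ contains $Y_{m-1}$. If $u$ is close enough to $1$, it also contains vectors $\xi_i'$ with $\|\xi_i'-\xi_i\|<1/m$, for $i\le m$. Choose $Y_m$ in $D_m$ with
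$$(Y_{m-1},\xi_1',\dots,\xi_m')\ll Y_m .$$

The sequence $(Y_m)$ is a chain. Its module contains all the vectors $\xi_i'=Y_m(Y_m^*\xi_i')$. □

The passage from $\aleph_0$ to $\aleph_1$ follows the plan used by Bice and Koszmider [2] for approximate units: one shows that a countable structure can always be extended.

**2.7. Proposition.** *Let $D_0$ be a chain module and let $\xi\in F$. Then there is a chain module containing $D_0$ whose closure contains $\xi$.*

*Proof.* Let $(X_k)_{k\ge0}$ be a chain for $D_0$. We may assume $X_0=X_1=0$. By (2.6) there is a chain module $D$ whose closure contains $\xi$ and all the $X_k$. Replacing $F$ by this closure, we may suppose that $D$ is dense.

We construct unitaries $v_m$ such that $v_mX_{m+1}$ lies in $D$, beginning with $v_0=1$. Given $v_m$, apply (2.5) to $v_mX_m\ll\dots\ll v_mX_{m+4}$. This gives a unitary $u$, with $\|u-1\|<2^{-m}$, which fixes $v_mX_m$ and moves $v_mX_{m+2}$ into $D$. Put $v_{m+1}=uv_m$.

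The $v_m$ converge in norm to a unitary $v$. For $k\le m$ we have $v_{m+1}X_k=v_mX_k$. So $vX_k=v_kX_k$, which lies in $D$. Thus $v^*D$ is a dense chain module containing $D_0$. □

**2.8. Theorem.** *Let $\mathcal C$ be an admissible subalgebra of $C$. Every Hilbert $C$-module generated by at most $\aleph_1$ elements has a dense smooth submodule.*

*Proof.* List the generators as $(\xi_\gamma)_{\gamma<\omega_1}$. We choose increasing chain modules $D_\gamma$ with $\xi_\gamma\in\overline{D_\gamma}$. At stage $\gamma$, the union of the earlier modules is a countable increasing union. It is therefore a chain module, and (2.7) applies. The union of all the $D_\gamma$ is smooth and dense. □

## 3. Functional Calculus

Let $G$ be a locally compact group with left Haar measure. When $G$ is abelian, we give its dual $\Gamma$ the dual Haar measure and put $\widehat\kappa(x)=\int_G(t,x)\kappa(t)\,dt$.

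**3.1. Definition.** A *weight* on $\Gamma$ is a measurable, locally bounded function $w:\Gamma\to[1,\infty)$ with $w(xy)\le w(x)w(y)$ and $w(x^{-1})=w(x)$. It is *non-quasianalytic* if
$$\sum_{n\ge1}\frac{\log w(x^n)}{n^2}<\infty,\qquad x\in\Gamma .$$
We write $A_w(G)$ for the Banach algebra of functions $t\mapsto\int_\Gamma\overline{(t,x)}\varphi(x)\,dx$, with norm $\int_\Gamma|\varphi|w<\infty$.

We shall use the following result of Domar [8, Theorem 2.11].

**3.2. Theorem.** *A weight $w$ is non-quasianalytic if and only if every neighborhood of $e$ in $G$ contains the support of a nonzero, nonnegative function in $A_w(G)$. In this case $A_w(G)$ is a regular Banach algebra with spectrum $G$.*

From now on $\mathcal S$ denotes one of the following:

* the Fourier algebra $A(G)$ of [11], with $G$ arbitrary;
* $A_w(G)$, with $G$ abelian and $w$ non-quasianalytic.

In both cases $\mathcal S$ is a regular Banach algebra of functions with spectrum $G$. Conjugation, inversion and translations act on it isometrically, and translations act continuously. Let $\mathcal S_c$ be the set of its compactly supported elements. If $K$ is compact and $O\supseteq K$ is open, some $\psi\in\mathcal S_c$, supported in $O$, satisfies $0\le\psi\le1$ and $\psi|_K=1$.

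For a Banach space $E$, let $\mathcal S(E)$ be the space of functions
$$t\mapsto\sum_n\psi_n(t)e_n,\qquad \psi_n\in\mathcal S,\quad e_n\in E,\quad \sum_n\|\psi_n\|\,\|e_n\|<\infty .$$
It carries the quotient norm from the projective tensor product $\mathcal S\widehat\otimes E$. Suppose $\mathcal S=A_w(G)$, and recall that $L^1(\mu)\widehat\otimes E=L^1(\mu,E)$. It follows that a continuous integrable function $\kappa$ belongs to $\mathcal S(E)$ exactly when $\int_\Gamma\|\widehat\kappa\|w<\infty$, and that this integral is its norm.

The next lemma, and its proof, go back to Bochner and Phillips [3].

**3.3. Lemma.** *If $E$ is a Banach algebra, the spectral radius of $u\in\mathcal S(E)$ is at most $\sup_t\|u(t)\|$.*

*Proof.* Lift $u$ to $\mathcal S\widehat\otimes E$, and adjoin units to both factors. Let $\lambda$ be a spectral value of $u$ of largest modulus. Then $\lambda-u$ is not left invertible, so it lies in a maximal left ideal. On the quotient, which is a simple Banach module, $u$ has the eigenvalue $\lambda$. By Schur's lemma the central subalgebra $\mathcal S\otimes1$ acts by scalars. So $u$ acts either as zero or as $1\otimes u(t)$, for some $t\in G$. Thus $|\lambda|\le\sup_t\|u(t)\|$. □

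Now let $\beta$ be a strongly continuous action of $G$ on a C\*-algebra $C$. Write $\tilde c(t)=\beta_{t^{-1}}(c)$, and put
$$\mathcal C=\{c\in C:\ \psi\tilde c\in\mathcal S(C)\text{ for all }\psi\in\mathcal S_c\}.$$
This is a \*-subalgebra of $C$.

**3.4. Lemma.** *If $\psi\tilde c\in\mathcal S(C)$ for one nonzero $\psi\in\mathcal S$, then $c\in\mathcal C$.*

*Proof.* The functions $\psi$ with $\psi\tilde c\in\mathcal S(C)$ form an ideal of $\mathcal S$. It is invariant under right translations, because $\tilde c(t)=\beta_r(\tilde c(tr))$. Being nonzero, it has empty hull. By regularity it contains $\mathcal S_c$. □

**3.5. Lemma.** *Let $w$ be non-quasianalytic, and let $K$ be a compact symmetric neighborhood of the unit in $\Gamma$. There is a non-quasianalytic weight $v$ on $\mathbb R$, increasing on $[0,\infty)$, such that $\int_{K^m}w\le|K|\,v(m)$ for all $m\ge1$.*

*Proof.* Put $\omega(0)=0$ and $\omega(m)=\sup_{K^m}\log w$. This function is increasing and subadditive. Choose $y_1,\dots,y_d$ with $K^2\subseteq\bigcup_i y_iK$. Then $K^m$ is covered by the sets $y_1^{k_1}\cdots y_d^{k_d}K$ with $0\le k_i\le m$. So the weight
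$$v(\tau)=(1+|\tau|)^d\exp\omega(\lceil|\tau|\rceil)$$
satisfies the required inequality. We must show that $\sum\omega(m)/m^2<\infty$.

Let $\rho_i(k)=\log w(y_i^k)$. Average the inequality $\rho_i(k)\le\rho_i(k+j)+\rho_i(j)$ over $1\le j\le m$. For $0\le k\le m$ this gives $\rho_i(k)\le\frac2m\sum_{j=1}^{2m}\rho_i(j)$. Hence
$$\sum_m\frac{\omega(m)}{m^2}\le\sum_m\frac{\omega(1)}{m^2}+2\sum_i\sum_{j\ge1}\rho_i(j)\sum_{m\ge j/2}\frac1{m^3}<\infty. \qquad\square$$

Below we use Dixmier's method [7] of deriving a functional calculus from the growth of $\exp(i\tau h)$.

**3.6. Theorem.** *The subalgebra $\mathcal C$ is admissible.*

*Proof.* The same construction applied to $M_n(C)$ yields $M_n(\mathcal C)$, so we may take $n=1$.

Let $c\in\mathcal C$ with $\|c\|<1$. Choose $\psi\in\mathcal S_c$ with $0\le\psi\le1$ and $\psi=1$ near $e$. By (3.3), the binomial series for $(1+\psi\tilde c)^{-1/2}-1$ converges in $\mathcal S(C)$. Near $e$ its sum is $(1+\tilde c)^{-1/2}-1$. So (2.1.i) follows from (3.4).

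For (2.1.ii), let $h_0$ be self-adjoint. By scaling we may assume $\|h_0\|\le1$. We approximate it by
$$h=\int_G\phi(r)\beta_r(h_0)\,dr,$$
where $\phi\ge0$ is continuous, has integral $1$, and has most of its mass near $e$. Note that $\tilde h(t)=\int\phi(tr)\beta_r(h_0)\,dr$.

*The case $\mathcal S=A(G)$.* By the Gleason–Yamabe theorem [16], $G$ has an open subgroup $G_0$ with arbitrarily small compact normal subgroups $N$ such that $L=G_0/N$ is a Lie group. By [11], $C_c^\infty(L)\subseteq A(L)$, and $A(L)$ embeds continuously in $A(G)$.

If $\kappa:L\to C$ is a $C^\infty$ map and $\psi$ is a bump function in a small chart, then $\psi\kappa\in\mathcal S(C)$. To see this, expand a cutoff of $\kappa$ in a Fourier series $\sum e_k\kappa_k$ in the chart. The norms $\|\kappa_k\|$ decrease rapidly. The norms $\|\psi e_k\|_{\mathcal S}$ grow at most polynomially, by the closed graph theorem.

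Take $\phi\in C_c^\infty(L)$. Then $\tilde h$ defines a $C^\infty$ map on $L$. For $\chi\in C_c^\infty(\mathbb R)$ the same is true of $\chi(\tilde h)$, because each derivative of $\exp(i\tau\tilde h)$ grows polynomially in $\tau$. By (3.4), $h\in\mathcal C$, and $\chi(h)\in\mathcal C$ whenever $\chi(0)=0$. This gives (2.1.ii).

*The case $\mathcal S=A_w(G)$.* Take $\phi=|\eta|^2$, where $\eta$ is a unit vector of $L^2(G)$ with compactly supported Fourier transform. Then $\phi\in\mathcal S$, and $\widehat\phi$ is supported in a compact symmetric neighborhood $K$ of the unit. Let $v$ be as in (3.5).

The function $\phi\tilde h^j$ is an integral of the functions $\phi(t)\phi(tr_1)\cdots\phi(tr_j)$, multiplied by elements of $C$. So its Fourier transform is supported in $K^{j+1}$. Hence, for every polynomial $q$ of degree at most $m$ with $q(0)=0$,
$$\|\phi\,q(\tilde h)\|_{\mathcal S(C)}\le|K|\,v(1)\,v(m)\,\|q(h)\| .$$
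In particular $h\in\mathcal C$.

Let $M=6v(1)$ and $m=\lceil M|\tau|\rceil$. For $j>m$ we have
$$|\tau|^jv(j)/j!\le\bigl(3|\tau|v(1)/j\bigr)^j\le2^{-j}.$$
So the Taylor polynomial of degree $m$ of $\exp(i\tau h)-1$ has norm at most $3$. Apply the estimate above to this polynomial, and separately to each later term of the series. We get
$$\|\phi\cdot(\exp(i\tau\tilde h)-1)\|_{\mathcal S(C)}\le\mathrm{const}\cdot v(M\tau).$$

Given $0<a<b$, apply (3.2) to the weight $v(M\tau)$ on $\mathbb R$. It provides a function
$$\chi(s)=\int\varphi(\tau)\exp(i\tau s)\,d\tau,\qquad \int|\varphi(\tau)|\,v(M\tau)\,d\tau<\infty,$$
with $0\le\chi\le1$, $\chi=0$ on $(-\infty,a]$, and $\chi=1$ on $[b,b+1]$. Since $\chi(0)=0$,
$$\phi\,\chi(\tilde h)=\int\varphi(\tau)\,\phi\cdot(\exp(i\tau\tilde h)-1)\,d\tau ,$$
and this integral converges in $\mathcal S(C)$. So $\chi(h)\in\mathcal C$ by (3.4). As $\|h\|\le1$, redefining $\chi$ to be $1$ on $[b,\infty)$ does not change $\chi(h)$. □

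## 4. C\*-Algebraic Bundles

Let $\mathcal B=(B_t)_{t\in G}$ be a C\*-algebraic bundle over a locally compact group $G$; see [12] for the general theory. We represent $\mathfrak A=C^*(\mathcal B)$ faithfully and non-degenerately on a Hilbert space $H$. Each fiber embeds isometrically in the multiplier algebra of $\mathfrak A$. A section $p\in C_c(\mathcal B)$ is strictly continuous as a multiplier valued map, and as an element of $\mathfrak A$ it equals $\int p(t)\,dt$. Thus $a\,p(t)$ means the product of $a\in\mathfrak A$ with the multiplier $p(t)$.

We use Abadie's algebra of kernels [1]. A *kernel* is a continuous, compactly supported map $k$ on $G\times G$ with $k(s,t)\in B_{s^{-1}t}$. It acts on $L^2(G,H)$ by $(kv)(s)=\int k(s,t)v(t)\,dt$. These operators form a \*-algebra, whose closure we call $C$.

Let $\lambda$ be left translation on $L^2(G,H)$, and put $\beta_r=\operatorname{Ad}\lambda_r$. Then $\beta_r(k)(s,t)=k(r^{-1}s,r^{-1}t)$, so $\beta$ is a strongly continuous action on $C$. Let $\mathcal C$ be the admissible subalgebra given by (3.6).

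For $f\in C_c(\mathcal B)$ define $T_f:L^2(G,H)\to H$ by $T_fv=\int f(t)v(t)\,dt$. Then:

* $T_f^*T_g$ is the kernel $f(s)^*g(t)$;
* $T_fk=T_{f'}$, where $f'(t)=\int f(s)k(s,t)\,ds$;
* $T_fT_g^*=\int f(t)g(t)^*\,dt\in B_e$.

So the norm closure $F$ of $\{T_f\}$ is a Hilbert $C$-module, with $\langle\xi,\eta\rangle=\xi^*\eta$.

**4.1. Lemma.** *The products $T_fT_g^*$ span a dense subspace of $B_e$. If $B_e$ has an approximate unit of cardinality at most $\aleph_1$, then $F$ is generated by at most $\aleph_1$ elements.*

*Proof.* Let $f(e)=b$, and let $\psi\in C_c(G)$ have $\|\psi\|_2=1$ and small support around $e$. Then $T_{\psi f}T_{\psi f}^*$ is close to $bb^*$. This proves the first assertion.

Write each member $u_i$ of the approximate unit as a limit of a sequence of finite sums of products $T_fT_g^*$. At most $\aleph_1$ sections $f$ occur. For $\xi\in F$ we have $\xi\xi^*\in B_e$, so $\xi=\lim u_i\xi$. Hence the corresponding $T_f$ generate $F$. □

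We now turn elements of $F$ back into sections. For $b\in C_c(\mathcal B)$, define $R_b:H\to L^2(G,H)$ by $(R_b\zeta)(s)=b(s^{-1})\zeta$. For $\xi\in F$ put
$$(\xi*b)(t)=\xi\lambda_tR_b .$$

**4.2. Lemma.** *The map $\xi*b$ is a continuous section of $\mathcal B$, bounded by $\|\xi\|\|R_b\|$. Moreover $T_f*b=f*b$.*

*Proof.* We have $T_f\lambda_tR_b=\int f(s)b(s^{-1}t)\,ds=(f*b)(t)$. The bound is obvious, and it shows that $\xi*b$ is a uniform limit of sections of this form. □

**4.3. Lemma.** *Let $\xi,\eta\in F$ with $\xi^*\eta\in\mathcal C$. Put $f=\psi\cdot(\xi*b)$ and $g=\psi'\cdot(\eta*b')$, where $\psi,\psi'\in\mathcal S_c$ and $b,b'\in C_c(\mathcal B)$. Then the map $t\mapsto f^*g(t)$ belongs to $\mathcal S(\mathfrak A)$.*

*Proof.* For $c\in C$, let $m_c(s)=R_b^*\lambda_s^*cR_{b'}$. When $c$ is a kernel,
$$m_c(s)=\iint b(r^{-1}s)^*\,c(r,r')\,b'(r'^{-1})\,dr\,dr' .$$
By approximation it follows, for every $c$, that $m_c(s)\in B_{s^{-1}}$ and that $m_c$ is continuous.

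Let $K=(\operatorname{supp}\psi')^{-1}\operatorname{supp}\psi$. The formula $\Lambda_c(\varphi)=\int_K\varphi(s)m_c(s)\,ds$ defines a linear map $\Lambda_c:L^1(K)\to\mathfrak A$, of norm at most $\|R_b\|\|R_{b'}\|\|c\|$.

Now take $c=\xi^*\eta$. Then $(\xi*b)(ts)^*(\eta*b')(t)=m_{\tilde c(t)}(s)$. Write $\psi'\tilde c=\sum\psi_nc_n$, with $\sum\|\psi_n\|\|c_n\|<\infty$. Then
$$f^*g(t)=\int_Gf(ts)^*g(t)\,ds=\sum_n\psi_n(t)\,\Lambda_{c_n}(\Psi(t)),$$
where $\Psi(t)\in L^1(K)$ is the function $s\mapsto\overline{\psi(ts)}$.

The map $s\mapsto\overline{\psi(\cdot\,s)}$ is continuous from $K$ to $\mathcal S$. So it lies in $L^1(K,\mathcal S)=\mathcal S\widehat\otimes L^1(K)$, which means that $\Psi\in\mathcal S(L^1(K))$. The series therefore converges absolutely in $\mathcal S(\mathfrak A)$. □

**4.4. Lemma.** *Let $f,g,a,b\in C_c(\mathcal B)$. If $\kappa(t)=f^*g(t)$ belongs to $\mathcal S(\mathfrak A)$, so does $t\mapsto(f*a)^*(g*b)(t)$.*

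*Proof.* The latter map is $a^*\int\kappa(\cdot\,s)b(s^{-1})\,ds$. The integrand is a compactly supported function of $s$ with values in $\mathcal S(\mathfrak A)$. It is continuous, since translations act continuously on $\mathcal S$ and $b$ is strictly continuous. □

**4.5. Theorem.** *Let $\mathcal B$ be a C\*-algebraic bundle over a locally compact group $G$, and let $\mathcal S$ be as in section (3). Suppose that either $B_e$ or $C^*(\mathcal B)$ has an approximate unit of cardinality at most $\aleph_1$. Then there is a \*-subalgebra $\mathfrak A_0\subseteq C_c(\mathcal B)$, dense in $C^*(\mathcal B)$, such that the maps*
$$t\mapsto a\,p(t)\qquad\text{and}\qquad t\mapsto p(t)\,a$$
*belong to $\mathcal S(C^*(\mathcal B))$ for all $a,p\in\mathfrak A_0$. Under the hypothesis on $B_e$, one can take $\mathfrak A_0$ dense in $C_c(\mathcal B)$ for the inductive limit topology.*

*Proof.* In the first case put $\Sigma=C_c(\mathcal B)$. In the second, choose $\Sigma\subseteq C_c(\mathcal B)$, of cardinality at most $\aleph_1$, whose closure in $\mathfrak A$ contains an approximate unit. Let $F_0$ be the Hilbert submodule generated by $\{T_f:f\in\Sigma\}$. In both cases it is generated by at most $\aleph_1$ elements, by (4.1). So (2.8) provides a dense smooth submodule $D\subseteq F_0$. Put
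$$R=\operatorname{span}\{\psi\cdot(\xi*b):\ \psi\in\mathcal S_c,\ \xi\in D,\ b\in C_c(\mathcal B)\}\subseteq C_c(\mathcal B).$$

Let $f\in\Sigma$ and $b\in C_c(\mathcal B)$. Choose $\xi_n\in D$ converging to $T_f$, and $\psi\in\mathcal S_c$ equal to $1$ on the support of $f*b$. By (4.2), $\psi\cdot(\xi_n*b)\to f*b$ uniformly, with supports in a fixed compact set. So $R$ is dense in $\mathfrak A$. In the first case it is dense in the inductive limit topology, because products span a dense subspace of $C_c(\mathcal B)$ [12, VIII.5].

The same density statements then hold for the \*-subalgebra
$$\mathfrak A_0=\operatorname{span}\{f*b*g^*:\ f,g\in R,\ b\in C_c(\mathcal B)\}.$$
If $a,p\in\mathfrak A_0$, then $a^*$ and $p$ lie in the span of $R*C_c(\mathcal B)$. By (4.3) and (4.4), $t\mapsto a\,p(t)$ is in $\mathcal S(\mathfrak A)$.

Finally, $p(t)a=\Delta(t)^{-1}\bigl(a^*\,p^*(t^{-1})\bigr)^*$. The function $\Delta^{-1}$ belongs locally to $\mathcal S$, being smooth on the Lie quotients used in (3.6). So the second map is in $\mathcal S(\mathfrak A)$ as well. □

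The dual coaction $\delta$ studied in [4] satisfies $(a\otimes1)\delta(p)=\int a\,p(t)\otimes\lambda_t\,dt$. With $\mathcal S=A(G)$, the theorem says that the density $a\,p(t)$ comes from $A(G)\widehat\otimes C^*(\mathcal B)$. For abelian $G$ this space is $L^1(\Gamma,C^*(\mathcal B))$.

Assume from now on that $G$ is abelian, so that the dual action is given by $\alpha_x(f)(t)=(t,x)f(t)$. An action $\alpha$ of $\Gamma$ is *proper* [17, 1.2] with respect to a dense invariant \*-subalgebra $\mathfrak A_1$ if, for all $a,b\in\mathfrak A_1$:

* the map $x\mapsto a^*\alpha_x(b)$ is Bochner integrable;
* there is an invariant multiplier $m$ such that $mc=\int\alpha_x(ab^*)c\,dx$ for all $c\in\mathfrak A_1$;
* $m\mathfrak A_1\subseteq\mathfrak A_1$ and $\mathfrak A_1m\subseteq\mathfrak A_1$.

The closed linear span of these multipliers is the *generalized fixed point algebra*. Here is our main result.

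**4.6. Theorem.** *Let $\mathcal B$ be a C\*-algebraic bundle over a locally compact abelian group $G$, and let $w$ be a non-quasianalytic weight on the dual group $\Gamma$. Suppose that either $B_e$ or $C^*(\mathcal B)$ has an approximate unit of cardinality at most $\aleph_1$. Then the dual action is proper with respect to a \*-subalgebra $\mathfrak A_1\subseteq C_c(\mathcal B)$ such that, for all $a,p\in\mathfrak A_1$,*
$$\int_\Gamma\bigl(\|a\alpha_x(p)\|+\|\alpha_x(p)a\|\bigr)\,w(x)\,dx<\infty .$$
*For every $t\in G$ one has, as Bochner integrals,*
$$\int_\Gamma\overline{(t,x)}\,a\alpha_x(p)\,dx=a\,p(t),\qquad \int_\Gamma\overline{(t,x)}\,\alpha_x(p)a\,dx=p(t)\,a .$$
*Under the hypothesis on $B_e$, one can arrange that the generalized fixed point algebra is $B_e$.*

*Proof.* For $a,p\in C_c(\mathcal B)$, the Fourier transform of $t\mapsto a\,p(t)$ is $x\mapsto a\alpha_x(p)$; see [9, 5.3]. So, whenever the latter is integrable, the first inversion formula follows from the classical one. The same applies with $a$ on the right.

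For $f,g\in C_c(\mathcal B)$, write $f\sim g$ if $\int\|f^*\alpha_x(g)\|w(x)\,dx<\infty$. This relation is symmetric. By (4.5), with $\mathcal S=A_w(G)$, any two elements of $\mathfrak A_0$ are related. Let $R'$ be a maximal subspace of $C_c(\mathcal B)$ which contains $\mathfrak A_0$ and has this property. By maximality, $R'$ is $\alpha$-invariant and is a right ideal of $C_c(\mathcal B)$.

We now argue as in [5, §2]. Let $a,b\in R'$, and put $m=(a*b^*)(e)=T_aT_b^*\in B_e$. Suppose that $g\sim a$ and $b\sim f$. The inversion formula gives $g^*m=\int g^*\alpha_y(ab^*)\,dy$. Hence
$$\|g^*\alpha_x(mf)\|\le\int_\Gamma\|g^*\alpha_y(a)\|\,\|b^*\alpha_{y^{-1}x}(f)\|\,dy ,$$
and so $g\sim mf$. Thus every element of $mR'$ is related to every element of $R'$, and in particular to $a$. Applying the same implication again, any two elements of $mR'$ are related. By maximality, $mR'\subseteq R'$. Exchanging $a$ and $b$ gives $m^*R'\subseteq R'$.

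Put $\mathfrak A_1=\operatorname{span}\{f*g^*:f,g\in R'\}$. This is a dense invariant \*-subalgebra contained in $R'$. It is stable under left and right multiplication by each such $m$. The weighted estimate holds because $\|\alpha_x(p)a\|=\|p\,\alpha_{x^{-1}}(a)\|$. The inversion formulas follow, and the second one, at $t=e$, completes the proof of properness.

If $\mathfrak A_0$ is dense in the inductive limit topology, so is $\mathfrak A_1$. By (4.1), the elements $T_aT_b^*$ with $a,b\in\mathfrak A_1$ then span a dense subspace of $B_e$. □

## 5. Two Counterexamples

Both examples come from one construction, a parametrized form of the line bundle examples in [6]. Let $G$ be abelian, and let $V$ be an open, $\sigma$-compact neighborhood of $e$. Let $Y$ be a locally compact space, and let $L$ be a Hermitian line bundle over $Y\times V$.

Define $B_t$ to be the space of $C_0$-sections, over $Y\times(V\cap tV)$, of the bundle with fibers $\operatorname{Hom}(L_{y,t^{-1}s},L_{y,s})$. The operations are composition and adjoint. Each continuous, compactly supported section $k(y,s,r)\in\operatorname{Hom}(L_{y,r},L_{y,s})$ over $Y\times V\times V$ gives a section $t\mapsto k(y,s,t^{-1}s)$ of the family $(B_t)$. These sections determine a topology [12, II.13.18] making $\mathcal B=(B_t)$ a C\*-algebraic bundle. They are dense in $C^*(\mathcal B)$, and $B_e=C_0(Y\times V)$.

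For $y\in Y$ there is a representation $\pi_y$ of $C^*(\mathcal B)$ on $L^2(V,L_y)$, in which $k$ acts as the integral operator with kernel $k(y,\cdot,\cdot)$. Suppose $L$ is trivialized over $U\times V$. Then $y\mapsto\pi_y(a)$ is norm continuous on $U$ in that trivialization, since this is so for the sections $k$.

Let $M_x$ be multiplication by the character $x$. Then $\pi_y(\alpha_x(b))=M_x\pi_y(b)M_x^*$. So, for unit vectors $\zeta$ and $\zeta'$,
$$|\langle M_x\pi_y(b)\zeta,\pi_y(a)\zeta'\rangle|\le\|a^*\alpha_x(b)\|. \tag{$*$}$$

**5.1. Theorem.** *Let $w$ be a weight on $\Gamma$ which fails to be non-quasianalytic. Then there is a bundle over $G$, with commutative $\sigma$-unital unit fiber, for which the elements $a$ satisfying*
$$\int_\Gamma\|a^*\alpha_x(a)\|\,w(x)\,dx<\infty$$
*are not dense in $C^*(\mathcal B)$.*

*Proof.* By (3.2), choose $V$ so that no nonzero, nonnegative function in $A_w(G)$ is supported in $\overline V$. Let $Y$ be a point and let $L$ be trivial. Suppose $a$ satisfies the condition, and put $\eta=\pi(a)\zeta$. By $(*)$, the function $|\eta|^2$ agrees almost everywhere with an element of $A_w(G)$. That element is nonnegative and supported in $\overline V$, so $\eta=0$. Thus every such $a$ lies in the kernel of the nonzero representation $\pi$. □

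**5.2. Theorem.** *Let $G$ be a non-discrete locally compact abelian group. There is a bundle over $G$, whose unit fiber is commutative and has an approximate unit of cardinality $\aleph_2$, with the following property. Every dense subset of $C^*(\mathcal B)$ contains elements $a,b$ such that*
$$\int_\Gamma\|a^*\alpha_x(b)\|\,dx=\infty .$$
*In particular, the dual action is not proper.*

*Proof.* Fix any $V$ as above. Choose $\zeta\in C_c(V)$ with $\zeta\ge0$, $\|\zeta\|_2=1$, and $\zeta^2$ positive definite. Then $\widehat{\zeta^2}\ge0$ everywhere, and $\widehat{\zeta^2}\ge3/4$ on some compact neighborhood $K$ of the unit of $\Gamma$. Since $\Gamma$ is not compact, there are $x_1,x_2,\dots$ such that the sets $Kx_n^{-1}$ are pairwise disjoint. Let $Z=\{1,2,\dots,\infty\}$ be the one-point compactification of $\mathbb N$, and put
$$g_n(s)=\exp\bigl(\tfrac in\operatorname{Re}(s,x_n)\bigr),\qquad g_\infty(s)=1 .$$

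Let $I$ and $J$ be disjoint discrete sets of cardinalities $\aleph_1$ and $\aleph_2$. Set $Y=(I\times J\times Z)\sqcup I\sqcup J$. For $\mu\in I$ and $\nu\in J$, declare
$$U_\mu=\{\mu\}\cup(\{\mu\}\times J\times Z),\qquad U_\nu=\{\nu\}\cup(I\times\{\nu\}\times Z)$$
to be open, with the topologies of the one-point compactifications of $J\times Z$ and $I\times Z$. Then $Y$ is a locally compact Hausdorff space, covered by $\aleph_2$ compact open sets. The only overlaps are the sets $U_\mu\cap U_\nu=\{(\mu,\nu)\}\times Z$.

Glue the trivial line bundles over the sets $U_\iota\times V$, for $\iota\in I\cup J$, as follows. Over $((\mu,\nu,z),s)$, the coordinate in the chart $U_\mu$ is $g_z(s)$ times the coordinate in the chart $U_\nu$. This defines $L$, and hence $\mathcal B$. The unit fiber $C_0(Y\times V)$ is as required.

Let $R$ be a dense subset of $C^*(\mathcal B)$. For each $\iota\in I\cup J$ we work in the chart $U_\iota$. The kernel $1_{U_\iota}(y)\zeta(s)\zeta(r)$ acts there as the projection onto $\zeta$. So there is $a_\iota\in R$ such that $\zeta_\iota=\pi_\iota(a_\iota)\zeta$ satisfies $\|\zeta_\iota-\zeta\|<1/24$.

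The map $y\mapsto\pi_y(a_\mu)\zeta$ is continuous on $U_\mu$. For each $k$, it is therefore within $1/k$ of $\zeta_\mu$ outside finitely many of the sets $\{(\mu,\nu)\}\times Z$. So there is a countable set $S_\mu\subseteq J$ such that this map equals $\zeta_\mu$ on $\{(\mu,\nu)\}\times Z$ for all $\nu\notin S_\mu$. Define countable sets $S_\nu\subseteq I$ in the same way.

We use the classical free pair argument. The union of the sets $S_\mu$ has cardinality at most $\aleph_1$, so we may pick $\nu\in J$ outside it. Then pick $\mu\in I\setminus S_\nu$.

Put $u=\zeta_\nu\overline{\zeta_\mu}$ and $\Phi(x)=\|a_\mu^*\alpha_x(a_\nu)\|$. Applying $(*)$ at the point $(\mu,\nu,z)$ gives
$$|\widehat{g_zu}(x)|\le\Phi(x),\qquad z\in Z,\ x\in\Gamma .$$
We have $\|u-\zeta^2\|_1<1/8$. Expanding the exponential,
$$\Bigl|\widehat{g_nu}(x)-\widehat u(x)-\frac i{2n}\bigl(\widehat u(xx_n)+\widehat u(xx_n^{-1})\bigr)\Bigr|\le\frac1{n^2}.$$
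For $x\in Kx_n^{-1}$, the real part of $\widehat u(xx_n)+\widehat u(xx_n^{-1})$ is at least $\frac34-\frac18-\frac18=\frac12$. Using $z=n$ and $z=\infty$, we obtain
$$2\Phi(x)\ge\frac1{4n}-\frac1{n^2},\qquad x\in Kx_n^{-1}.$$
These sets are disjoint and have the same positive measure. Hence $\int_\Gamma\Phi=\infty$. □

## 6. Absolute Integrability for Group Actions

Exel [9, §7] asked for a characterization of dual actions by an integrability condition. His answer in [10] involves relative continuity. We can now give one that involves nothing beyond the Bochner integral.

Let $\alpha$ be a strongly continuous action of a locally compact abelian group $\Gamma$ on a C\*-algebra $B$. Following [15], call it *continuously square-integrable* if $B$ has a dense subspace $R$ such that, for all $a,b\in R$:

* $aa^*$ is $\alpha$-integrable in the sense of [9];
* the Laurent operator on $L^2(\Gamma,B)$ with symbol $x\mapsto a^*\alpha_x(b)$ belongs to $B\rtimes_\alpha\Gamma$.

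These actions are called Exel–Meyer proper in [5].

**6.1. Corollary.** *Suppose that $B$ has an approximate unit of cardinality at most $\aleph_1$, as is the case if $B$ is separable. Then the following are equivalent.*

(i) *$\alpha$ is isomorphic to the dual action of a C\*-algebraic bundle.*

(ii) *$\alpha$ is proper.*

(iii) *There is a dense subspace $R\subseteq B$ such that $\int_\Gamma\|a^*\alpha_x(b)\|\,dx<\infty$ for all $a,b\in R$.*

(iv) *$\alpha$ is continuously square-integrable.*

*Without the hypothesis on $B$, conditions (i) and (iv) do not imply (ii) or (iii), for any non-compact $\Gamma$.*

*Proof.* Theorem (4.6) shows that (i) implies (ii), and clearly (ii) implies (iii). That (iii) implies (iv) is known; see [18, 4.6] and [15, 6.5]. The equivalence of (i) and (iv), for arbitrary $B$, is Exel's theorem [10, 11.14], in the form given in [6]. The last assertion is (5.2). □

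## 7. Concluding Remarks

Exel's theorem allows every $a\in C^*(\mathcal B)$ and every $p=f^**f$. For absolute convergence, both have to be restricted. Take $G=V=\mathbb T$ in section (5), with $Y$ a point and $L$ trivial, so that $C^*(\mathcal B)$ is the algebra of compact operators on $L^2(\mathbb T)$.

Let $p=p^**p$ be the projection onto a continuous unit vector $\zeta$. Then $\|p\alpha_n(p)\|$ is the modulus of the $n$-th Fourier coefficient of $|\zeta|^2$, and this need not be summable. Next let $p$ be any nonzero element, and let $\eta$ be a nonzero vector in its range. Choose $\eta'\in L^2(\mathbb T)$ such that $\eta\overline{\eta'}$ is essentially unbounded, and let $a$ be the projection onto $\eta'$. By $(*)$, $\sum_n\|a\alpha_n(p)\|=\infty$. So passing to a subalgebra, as Rieffel does, cannot be avoided.

Two questions are not settled here. First, the bound $\aleph_1$ in (4.5) has been shown to be sharp over all non-discrete abelian groups, but we have not examined non-abelian ones. Second, conditions (ii) and (iv) of (6.1) make sense for actions of non-abelian groups, and one would like to know for which groups they agree on separable algebras. Theorem (2.8) suggests looking for admissible subalgebras of the reduced crossed product which consist of integrable functions.
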